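\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Epl}{\mathbb{E}_{\mathrm{pl}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\title{Semidefinite Integrality Gaps Matching the\\ $\sqrt n$ Approximation for Quadratic Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known approximation ratio for Maximum Quadratic Assignment is $O(\sqrt n)$, and it is achieved by rounding a small linear program. It has been open whether a stronger relaxation, such as the Sum-of-Squares hierarchy, improves the exponent.

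We show that none does. Every polynomial-size semidefinite relaxation has integrality gap $\tilde\Omega(\sqrt n)$, already on two independent random graphs of degree $\sqrt n$. More generally, for every $\sigma\in(0,1)$, relaxations of size $2^{n^\sigma}$ have gap $n^{(1-\sigma)/(2-\sigma)-o(1)}$ on these graphs, and this exponent is attained on them by a certification algorithm running in time $2^{n^\sigma}$. The proof dampens general semidefinite certificates with noise, and one norm bound uses the optimal-set analysis of Chlamt\'a\v{c} and Manurangsi.
\end{abstract}

\section{Introduction}

The quadratic assignment problem~\cite{KB57} is one of the oldest problems of combinatorial optimization. In its maximization version (MaxQAP) we are given two graphs $G,H$ on $[n]$ with nonnegative edge weights, and we look for a permutation $\pi$ that maximizes
\[
\val_{G,H}(\pi)=\sum_{e\in\binom{[n]}{2}}G_e\,H_{\pi(e)} .
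\]
We write $\OPT(G,H)$ for the maximum. For unweighted graphs, this is the number of edges in a largest common subgraph. Special cases include Densest $k$-Subgraph (D$k$S), where $H$ is a clique, and Maximum TSP, where $H$ is a cycle.

Nagarajan and Sviridenko~\cite{NS09} gave an $O(\sqrt n\log^2 n)$-approximation. Makarychev, Manokaran and Sviridenko~\cite{MMS14} improved the ratio to $O(\sqrt n)$ by rounding the linear program of Adams and Johnson~\cite{AJ94}, and there it has stayed. Their hardness result, a factor of $2^{\log^{1-\epsilon}n}$, is far smaller. The Adams-Johnson program is known to have gap $\tilde\Omega(\sqrt n)$~\cite{NS09}, but it is only the first level of a hierarchy. For D$k$S, lifted programs do improve the exponent, to $1/4$~\cite{BCCFV10}, and one might hope for a similar gain here.

We study this question in the general model of semidefinite relaxations~\cite{LRS15}.

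\begin{definition}
An \emph{SDP relaxation of size $R$} for MaxQAP on $n$ vertices consists of a set $\mathcal S$ of the form $\{X\in\mathcal A: X\succeq0\}$, where $\mathcal A$ is an affine space of symmetric $R\times R$ matrices; a point $X_\pi\in\mathcal S$ for each permutation $\pi$; and an affine function $w_{G,H}$ for each instance, such that $w_{G,H}(X_\pi)=\val_{G,H}(\pi)$ for all $\pi$. Its value is $\SDP(G,H)=\sup_{X\in\mathcal S}w_{G,H}(X)$.
\end{definition}

Linear programs are the diagonal case. Level $d$ of the Sherali-Adams or Sum-of-Squares hierarchy, applied to the assignment constraints, is a relaxation of size $n^{O(d)}$. The question is whether some relaxation of polynomial size, or even of size $2^{n^{o(1)}}$, has gap $n^{1/2-\Omega(1)}$.

\subsection{Our Results}

The answer is no, and the hard instances are simply random graphs.

\begin{theorem}[informal; see Theorem~\ref{thm:main}]
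Let $G,H\sim\cG(n,n^{-1/2})$ be independent. With high probability their largest common subgraph has $O(n\log n)$ edges. Yet any fixed relaxation of size $2^{n^{o(1)}}$ has value $n^{3/2-o(1)}$ with high probability, which is nearly the number of edges in either graph.
\end{theorem}

In polynomial size we lose only logarithmic factors against the upper bound of~\cite{MMS14}.

\begin{corollary}\label{cor:poly}
Every SDP relaxation for MaxQAP of size $n^{O(1)}$ has integrality gap $\Omega(\sqrt n/\log^{7/3}n)$. Hence the smallest gap achievable in polynomial size is $\tilde\Theta(\sqrt n)$.
\end{corollary}

The gap remains polynomial for every subexponential size.

\begin{corollary}\label{cor:subexp}
For all constants $\sigma\in(0,1)$ and $\epsilon>0$, every SDP relaxation for MaxQAP of size at most $2^{n^\sigma}$ has integrality gap at least $n^{\frac{1-\sigma}{2-\sigma}-\epsilon}$ on independent $G,H\sim\cG(n,n^{-1/2})$ with high probability. The same holds for $n^\sigma$ levels of Sherali-Adams or Sum-of-Squares.
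\end{corollary}

The exponent in Corollary~\ref{cor:subexp} is the one that exhaustive search for small dense common subgraphs achieves on these instances.

\begin{proposition}\label{prop:upper}
For all constants $\sigma\in(0,1)$ and $\epsilon>0$, there is an algorithm running in time $O(2^{n^\sigma})$ that certifies $\OPT(G,H)\le n^{1+\frac{1-\sigma}{2-\sigma}+\epsilon}$ with high probability for independent $G,H\sim\cG(n,n^{-1/2})$.
\end{proposition}

\subsection{Related Work}

O'Donnell, Wright, Wu and Zhou~\cite{OWWZ14} proved a constant-factor gap for linearly many levels of Sum-of-Squares in their work on robust graph isomorphism. The largest polynomial gaps that we know of for the hierarchies come from the special case D$k$S, for Sherali-Adams~\cite{CM18} and for Sum-of-Squares~\cite{JPRX23}. That route cannot pass the exponent $1/4$.

Lower bounds for general SDP relaxations began with Lee, Raghavendra and Steurer~\cite{LRS15}. Kothari and Lin~\cite{KL26} recently obtained size $\exp(\tilde\Omega(n))$ for constant-factor approximation of constraint satisfaction problems. They factorize a noisy version of one factor of a positive semidefinite factorization and control its high-degree Fourier part. Our Section~\ref{sec:damp} is a statement of the same kind, and we claim no credit for that idea. We need a version for very biased bits and high moments, so we prove one in full. Brown-Cohen and Raghavendra~\cite{BR19} used pseudo-calibration~\cite{BHKKMP16} against general \emph{linear} programs on random constraint satisfaction instances.

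Our planted model is the correlated Erd\H{o}s-R\'enyi model. The expansion of its likelihood ratio over unlabeled graphs appears in Mao, Wu, Xu and Yu~\cite{MWXY24}. Ding, Du and Li~\cite{DDL23} showed that atypically dense subgraphs distort its second moment, and removed them by conditioning. These works study polynomial tests rather than relaxations.

\subsection{Our Technique}

Chlamt\'a\v{c} and Manurangsi~\cite{CM18} turn the pseudo-calibrated solution for D$k$S into a Sherali-Adams solution by two devices. The first is to pass to the largest set that maximizes a supermodular potential, which counts edges and charges for vertices. Every extension of this set is strictly balanced, and strict balance is what gives concentration. The second is to dampen the solution by a small factor per element, which buys nonnegativity. We use the first device in one norm bound, and our dampening by noise resembles the second, although we do not use their theorem.

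Our solution is pseudo-calibrated to a pair of graphs with correlation $\theta$, and truncated at degree $D\approx\log R$. We must bound a norm of its total mass. The second moment counts all unlabeled graphs with $D$ edges, and so it forces $\theta\le D^{-1/2+o(1)}$. This would give only the exponent $(1-\sigma)/2$. Instead, we locate the optimal set inside each Fourier monomial. The optimal set is dense, so it is unlikely to appear at all, and a norm close to $L^1$ detects this. The rest of the monomial is a strictly balanced extension, and there are few enough of these for the second moment. Together, the two bounds allow $\theta$ close to $D^{-1/4}$ when $D$ is small.

We then need the solution to be nearly nonnegative on an arbitrary semidefinite certificate. Dampening by $\Theta(1/\log n)$ per edge turns any such certificate into a sum of squares that puts almost no weight on large monomials. The degree cutoff then has a negligible effect, and on low-degree squares our solution agrees with a true distribution.

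\subsection{Organization}

Section~\ref{sec:main} defines the solution and proves the main theorem. Section~\ref{sec:gaps} derives the corollaries and Proposition~\ref{prop:upper}. Section~\ref{sec:open} lists open questions.

\section{The Dampened Solution and Its Properties}\label{sec:main}

This section proves the following theorem.

\begin{theorem}\label{thm:main}
For all constants $t>2$ and $0<\sigma<\frac{t-2}{t-1}$ there is $c>0$ with the following property. Fix any SDP relaxation for MaxQAP of size $R\le2^{n^\sigma}$, and let $G,H\sim\cG(n,n^{-1/2})$ be independent. Then with probability $1-o(1)$,
\[
\SDP(G,H)\ \ge\ \frac{c\,n^{3/2}}{\log n\cdot(\log nR)^{\frac{t-1}{2t}}}.
\]
\end{theorem}

\paragraph{Notation.}
Throughout, $n$ is large and logarithms are to base $2$. Put $p=n^{-1/2}$ and $M=\binom n2$, and view a graph as a point of $\{0,1\}^M$. Unless stated otherwise, expectations are over independent $G,H\sim\cG(n,p)$ and a uniform permutation $\pi$. Let $\chi(b)=(b-p)/\sqrt{p(1-p)}$. The functions $\chi_T(G)=\prod_{e\in T}\chi(G_e)$, indexed by edge sets $T$, form an orthonormal basis.

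Degrees always refer to $G$, with any other arguments held fixed. We write $F^{\le d}$ for the part of $F$ spanned by the $\chi_T(G)$ with $|T|\le d$. The noise operator $\cN_\rho$ keeps each coordinate of $G$ with probability $\rho$ and resamples it otherwise, so $\cN_\rho\chi_T=\rho^{|T|}\chi_T$. For a matrix, $|F|$ is the Frobenius norm, and $\|F\|_q=(\E|F|^q)^{1/q}$.

\paragraph{The Solution.}
For $\theta\in[0,1]$ let
\[
\mu(\pi,G,H)=\prod_{e}\bigl(1+\theta\,\chi(G_e)\chi(H_{\pi(e)})\bigr),\qquad L(G,H)=\E_\pi\,\mu(\pi,G,H).
\]
The only negative value of $\chi(b)\chi(b')$ is $\chi(0)\chi(1)=-1$, so $\mu\ge0$. Also $\E\mu=1$. Thus $\Epl[F]=\E[\mu F]$ is the expectation under a true distribution, the planted model. Our solution is the linear functional
\begin{equation}\label{eq:sol}
\tilde\E[F]=\Epl\bigl[(\cN_\rho F)^{\le 2K}\bigr]
\end{equation}
on functions of $(\pi,G,H)$. Here $\rho$ is the dampening factor and $2K$ is the degree cutoff.

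\paragraph{Parameter Selection.}
\begin{itemize}
\item $q\ge2$ is a constant power of two with $\sigma(t-1)<t-2-2t/q$, and $q'=q/(q-1)$.
\item $K=\lceil\log(7r^3M)\rceil$ and $D=4K$, where $r\le R^2+n^4$ comes from Lemma~\ref{lem:cert}.
\item $\theta=\frac1{50}D^{-\frac{t-1}{2t}}$.
\item $\rho=1/(\ell\kappa^2)$, where $\ell=\lceil\log M\rceil$ and $\kappa\ge4$ is the constant that Lemma~\ref{lem:cutoff} provides for the exponent $2q$.
\end{itemize}
Since $D=O(\log nR)=O(n^\sigma)$, we have
\begin{equation}\label{eq:D}
D^{t-1}\le n^{t-2-2t/q},\qquad\text{and in particular }D\le n.
\end{equation}

\subsection{Simplified Certificates}

We first replace the relaxation by a bounded certificate whose value is concentrated. The passage to a subspace of functions follows~\cite{LRS15}, and the moment bound is the standard argument for self-bounding functions~\cite{BLM13}.

\begin{lemma}\label{lem:cert}
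There are $r\le R^2+n^4$ and a map $u$ from permutations to $[-1,1]^r$ such that the following holds. For each pair of graphs there are a number $0\le Z(G,H)\le\SDP(G,H)$ and a matrix $A(G,H)\succeq0$ of trace at most $rM$ with
\begin{equation}\label{eq:cert}
Z(G,H)-\val_{G,H}(\pi)=u(\pi)^\top A(G,H)\,u(\pi)\qquad\text{for all }\pi.
\end{equation}
Moreover, $\Var Z\le2\E Z$ and $\|Z\|_q\le\E Z+q^2$.
\end{lemma}

\begin{proof}
Restrict all matrices in $\mathcal S$ to the range of a member of maximum rank. This lets us assume that $\mathcal S$ contains a positive definite matrix. If $\SDP(G,H)$ is finite, strong duality then gives $Y\succeq0$ with
\[
\SDP(G,H)-\val_{G,H}(\pi)=\Tr(YX_\pi)=|Y^{1/2}X_\pi^{1/2}|^2 .
\]
Let $U_0$ be the span of the indicator functions $\mathbf 1[\pi(e)=f]$ over all $e,f\in\binom{[n]}2$. It contains the constants. Let $U$ be the span of $U_0$ and the entries of $\pi\mapsto X_\pi^{1/2}$, and let $r=\dim U$. For $g\in U_0$, let $z(g)$ be the infimum of all $a$ such that $a-g$ is a sum of squares of functions in $U$. Put $Z(G,H)=z(\val_{G,H})$. Then $0\le\OPT\le Z\le\SDP$.

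The function $z$ is subadditive and positively homogeneous. If $g\in U_0$ is $0/1$-valued, then $g$ and $1-g$ are their own squares, so $z(g)\le1$ and $z(-g)\le0$. In particular $Z\le M$.

Choose $\pi_1,\dots,\pi_r$ to maximize the absolute determinant of the evaluation matrix of a basis of $U$. By Cramer's rule, $U$ has a basis $u_1,\dots,u_r$ with $u_i(\pi_j)=\delta_{ij}$ and $|u_i|\le1$. In any identity $a-\val_{G,H}=u^\top Au$ with $A\succeq 0$, evaluation at $\pi_i$ gives $A_{ii}\le a$. So the infimum is attained by compactness, and~\eqref{eq:cert} holds with $\Tr A\le rM$.

For each of the $2M$ coordinates $i$ of $(G,H)$, let $Z_i$ be the value of $Z$ after setting that coordinate to $0$. Deleting an edge subtracts a $0/1$-valued member of $U_0$ from $\val_{G,H}$, so $0\le Z-Z_i\le1$. If $G$ has $m\ge1$ edges, then $\sum_{e\in G}\val_{G-e,H}=(m-1)\val_{G,H}$. Subadditivity gives $\sum_{e\in G}(Z-Z_e)\le Z$, and the same holds for $H$. Hence $\sum_i(Z-Z_i)^2\le2Z$. For an integer $k\ge1$, the Efron-Stein inequality now yields
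\[
\Var(Z^k)\le\E\sum_i(Z^k-Z_i^k)^2\le k^2\,\E\Bigl[Z^{2k-2}\sum_i(Z-Z_i)^2\Bigr]\le2k^2\,\E Z^{2k-1}.
\]
The case $k=1$ is the variance bound. In general, $\|Z\|_{2k}^{2k}\le\|Z\|_k^{2k}+2k^2\|Z\|_{2k}^{2k-1}$, and so $\|Z\|_{2k}\le\|Z\|_k+2k^2$. Summing over $k=1,2,4,\dots,q/2$ finishes the proof.
\end{proof}

\subsection{Dense Subgraphs and the Mass of the Solution}

Expanding the product that defines $\mu$ gives
\begin{equation}\label{eq:L}
L^{\le d}=\sum_{|T|\le d}\theta^{|T|}\chi_T(G)\,\E_\pi\chi_{\pi(T)}(H).
\end{equation}
The aim of this subsection is the following bound.

\begin{lemma}\label{lem:mass}
For every $d\le D$, we have $\|L^{\le d}\|_{q'}\le3$.
\end{lemma}

\subsubsection{Optimal Sets and Their Extensions}

For an edge set $T$ and $S\subseteq[n]$, let $T[S]$ be the set of edges of $T$ inside $S$, and define
\[
\Phi_T(S)=|T[S]|-t|S|.
\]
Up to scaling, this is the potential of~\cite{CM18}. It is supermodular, so the union of two maximizers is a maximizer. Hence there is a unique largest maximizer $S(T)$, which we call the \emph{optimal set}. Comparing $S=S(T)$ with $\emptyset$ and with its supersets gives
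\begin{align}
|T[S]|&\ge t|S|,\label{eq:dense}\\
|T[S\cup B]|-|T[S]|&\le t|B|\qquad\text{for every }B\subseteq[n]\setminus S.\label{eq:balanced}
\end{align}

Fix $d\le D$, a set $S$ of size $k$, and $T_0\subseteq\binom S2$ with $tk\le|T_0|\le d$. Let $\cT(S,T_0)$ be the family of edge sets $T_1$ that have no edge inside $S$ and satisfy $|T_0|+|T_1|\le d$ and $S(T_0\cup T_1)=S$. Because the optimal set is unique, this family is invariant under the permutations of $[n]\setminus S$. We count its orbits.

\begin{lemma}\label{lem:count}
At most $2\cdot22^{k+2j}(2D)^{(1-1/t)j}$ orbits of $\cT(S,T_0)$ consist of sets with $j$ edges.
\end{lemma}

\begin{proof}
View $T_1$ as a graph whose vertices are $S$ and the endpoints of its edges. It has $m\le k+2j\le2D$ vertices. Call a component \emph{free} if it avoids $S$. Choose a spanning forest in which each free component is one tree and every other tree contains exactly one vertex of $S$. To each free component that is not a tree, add one more of its edges. Let $F$ be the resulting edge set.

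Let $j'$ be the number of edges in the free components that are trees. Let $B$ be the set of vertices outside $S$ in all remaining components. Then $|F|=j'+|B|$. By~\eqref{eq:balanced} we have $j-j'\le t|B|$, and so $|F|\ge j/t$. Thus $x=j-|F|\le(1-1/t)j$ edges lie outside $F$.

For a given $m$, the orbit is determined by the following data.
\begin{itemize}
\item The forest, written as a sequence of rooted plane trees, of which the first $k$ are rooted at the vertices of $S$ in order. There are at most $4^m$ choices.
\item The added edge, if any, of each free tree. A tree on $m_i$ vertices has at most $1+\binom{m_i}2\le2^{m_i}$ options, so there are at most $2^m$ choices in all.
\item The remaining $x$ edges. There are at most $m^{2x}/x!\le m^x\mathrm{e}^m\le(2D)^{(1-1/t)j}\mathrm{e}^m$ choices.
\end{itemize}
Since $8\mathrm{e}<22$, summing over $m\le k+2j$ gives the claim.
\end{proof}

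\subsubsection{Proof of Lemma~\ref{lem:mass}}

Group the terms of~\eqref{eq:L} by $S=S(T)$ and $T_0=T[S]$, and condition on the restriction $\varphi$ of $\pi$ to $S$. By~\eqref{eq:dense},
\begin{equation}\label{eq:group}
L^{\le d}=\sum_{S}\ \sum_{\substack{T_0\subseteq\binom S2\\ t|S|\le|T_0|\le d}}\theta^{|T_0|}\,\E_\varphi\bigl[\chi_{T_0}(G)\,\chi_{\varphi(T_0)}(H)\,\Psi_{S,T_0,\varphi}\bigr],
\end{equation}
where
\[
\Psi_{S,T_0,\varphi}=\sum_{T_1\in\cT(S,T_0)}\theta^{|T_1|}\chi_{T_1}(G)\,\E_\pi\bigl[\chi_{\pi(T_1)}(H)\bigm|\pi|_S=\varphi\bigr].
\]

\paragraph{The extension.}
Let $\pi_0$ be any permutation extending $\varphi$. An orbit $O$ of sets with $j$ edges contributes
\[
\theta^j\cdot\sum_{T_1\in O}\chi_{T_1}(G)\cdot\frac1{|O|}\sum_{T_1\in O}\chi_{\pi_0(T_1)}(H)
\]
to $\Psi$. This function has $L^2$ norm exactly $\theta^j$, and different orbits contribute orthogonal functions. With $k=|S|$, Lemma~\ref{lem:count} and the identity $\theta^2D^{1-1/t}=1/2500$ give
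\[
\|\Psi\|_2^2\le2\cdot22^k\sum_{j\ge0}\Bigl(\frac{2\cdot22^2}{2500}\Bigr)^j\le4\cdot22^k .
\]
Therefore $\|\Psi\|_{q'}\le\|\Psi\|_2\le2\cdot5^k$.

\paragraph{The optimal set.}
Since $1<q'\le2$, we have $\E|\chi|^{q'}\le p^{1-q'/2}+p^{q'/2}\le2p^{1-q'/2}$. Hence $\|\chi\|_{q'}^2\le4p^{1-2/q}$. Put
\[
\gamma=4\theta p^{1-2/q}=4\theta n^{-1/2+1/q}.
\]
The function $\Psi$ involves no edge of $G$ inside $S$ and no edge of $H$ inside $\varphi(S)$. It is therefore independent of $\chi_{T_0}(G)\chi_{\varphi(T_0)}(H)$. So the term of~\eqref{eq:group} indexed by $(S,T_0)$ has $L^{q'}$ norm at most $2\cdot5^k\gamma^{|T_0|}$.

By~\eqref{eq:D} and the choice of $\theta$,
\[
(\gamma D)^t=0.08^t\cdot\frac Dn\cdot\Bigl(\frac{D^{t-1}}{n^{t-2-2t/q}}\Bigr)^{1/2}\le0.08^t\cdot\frac Dn .
\]
It follows that $\gamma D\le0.08$ and $15n\gamma^tD^{t-1}\le15\cdot0.08^2<0.1$.

For $k\ge1$ and $j\ge tk>2k$, the number of pairs $(S,T_0)$ with $|S|=k$ and $|T_0|=j$ is at most $(\mathrm{e}n/k)^k(\mathrm{e}k^2/2j)^j\le(3n/k)^kk^j$. The term with $S=\emptyset$ has norm at most $2$. The triangle inequality now gives
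\[
\|L^{\le d}\|_{q'}\le2+\sum_{k=1}^D2\Bigl(\frac{15n}k\Bigr)^k\sum_{j\ge tk}(\gamma k)^j
\le2+4\sum_{k=1}^D\bigl(15n\gamma^tk^{t-1}\bigr)^k\le3 .\qquad\qed
\]

\subsection{The Dampening Factor and the Degree Cutoff}\label{sec:damp}

We now show that a dampened positive semidefinite function is very close to a low-degree square. In this subsection $\kappa\ge4$ is arbitrary, $\ell=\lceil\log M\rceil$, $\rho=1/(\ell\kappa^2)$, and $s=\ell/(\ell-1)\in(1,2]$. Note that $\rho s\kappa^2=s-1$.

\subsubsection{Representations of Low Potential}

For $g\in\{0,1\}^i$, let $w(g)$ be the $r2^i\times r$ matrix obtained by stacking the blocks $\kappa^{-|T|/2}\chi_T(g)I_r$ over all $T\subseteq[i]$. A matrix $\Gamma\succeq0$ \emph{represents} a function $F$ if $F(g)=w(g)^\top\Gamma w(g)$ for all $g$. Its \emph{potential} is $\Tr\Gamma^s$. The scaling of $w$ makes large sets $T$ expensive.

We build a representation one coordinate at a time, in the manner of the inductive proof of matrix hypercontractivity~\cite{BRW08}. The next lemma handles one coordinate.

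\begin{lemma}\label{lem:bit}
Let $\Gamma(0),\Gamma(1)\succeq0$ be $m\times m$ matrices, let $b\sim\mathrm{Bernoulli}(p)$, and put $\bar\Gamma=\E\Gamma(b)$. Let $w_1(b)$ be the stack of $I_m$ and $\kappa^{-1/2}\chi(b)I_m$. There is a $2m\times2m$ matrix $\Gamma'\succeq0$ with
\[
w_1(b)^\top\Gamma'w_1(b)=\rho\,\Gamma(b)+(1-\rho)\bar\Gamma\quad\text{for }b\in\{0,1\},
\qquad\Tr(\Gamma')^s\le\E\Tr\Gamma(b)^s .
\]
\end{lemma}

\begin{proof}
Write $\Gamma(b)^{1/2}=V_0+\chi(b)V_1$ with $V_0,V_1$ symmetric, so that $\bar\Gamma=V_0^2+V_1^2$. Define
\[
J=\begin{pmatrix}V_0&\sqrt\kappa\,V_1\end{pmatrix},\qquad
\Gamma'=\rho\,J^\top J+(1-\rho)\begin{pmatrix}\bar\Gamma&0\\0&0\end{pmatrix}.
\]
Since $Jw_1(b)=\Gamma(b)^{1/2}$, the required identity holds.

Let $\delta=\Tr(\bar\Gamma^{s-1}V_1^2)\ge0$. The matrix $J^\top J$ has the same nonzero eigenvalues as $JJ^\top=\bar\Gamma+(\kappa-1)V_1^2\preceq\kappa\bar\Gamma$. The map $X\mapsto\Tr X^s$ is convex and $x\mapsto x^{s-1}$ is operator monotone, so
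\[
\Tr(JJ^\top)^s-\Tr\bar\Gamma^s\le s(\kappa-1)\Tr\bigl((JJ^\top)^{s-1}V_1^2\bigr)\le s\kappa^2\delta .
\]
Using convexity once more,
\begin{equation}\label{eq:cost}
\Tr(\Gamma')^s\le\Tr\bar\Gamma^s+\rho s\kappa^2\delta=\Tr\bar\Gamma^s+(s-1)\delta .
\end{equation}

Next we claim that for all $x,y\ge0$,
\begin{equation}\label{eq:scalar}
x^s-y^s-sy^{s-1}(x-y)\ge(s-1)\,y^{s-1}(\sqrt x-\sqrt y)^2 .
\end{equation}
This is clear if $xy=0$. Otherwise scale so that $y=1$, and use $x^s\ge x+(s-1)x\ln x$ together with $x\ln x\ge2x-2\sqrt x$.

Now apply~\eqref{eq:scalar} to each pair of eigenvalues of matrices $X,Y\succeq0$. Summing with weights equal to the squared inner products of the eigenvectors (Klein's argument) gives
\[
\Tr X^s-\Tr Y^s-s\Tr\bigl(Y^{s-1}(X-Y)\bigr)\ge(s-1)\Tr\bigl(Y^{s-1}(X^{1/2}-Y^{1/2})^2\bigr).
\]
Take $X=\Gamma(b)$ and $Y=\bar\Gamma$, and average over $b$. The linear term vanishes, and
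\[
\E\bigl(\Gamma(b)^{1/2}-\bar\Gamma^{1/2}\bigr)^2=(V_0-\bar\Gamma^{1/2})^2+V_1^2\succeq V_1^2 .
\]
So $\E\Tr\Gamma(b)^s\ge\Tr\bar\Gamma^s+(s-1)\delta$. With~\eqref{eq:cost}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:gram}
For every function $A$ from $\{0,1\}^M$ to positive semidefinite $r\times r$ matrices, $\cN_\rho A$ has a representation of potential at most $\E\Tr A^s$.
\end{lemma}

\begin{proof}
Let $A_i$ be $A$ with noise applied to the first $i$ coordinates. We show by induction on $i$ that for each $y\in\{0,1\}^{M-i}$ the function $A_i(\cdot,y)$ has a representation $\Gamma_i(y)$, and that $\E_y\Tr\Gamma_i(y)^s\le\E\Tr A^s$.

For $i=0$ take $\Gamma_0=A$. For the step, fix $y\in\{0,1\}^{M-i-1}$ and let $\Gamma_{i+1}(y)$ be the matrix that Lemma~\ref{lem:bit} gives for $\Gamma(b)=\Gamma_i(b,y)$. Since $w(g,b)=w_1(b)w(g)$, it represents $A_{i+1}(\cdot,y)$. Averaging the potential bound over $y$ completes the step. The case $i=M$ is the lemma.
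\end{proof}

\subsubsection{Truncating the Representation}

We use Bourgain's projection theorem~\cite{Bou80} (see~\cite[Section~10.4]{OD14}): \emph{for every $a>1$ there is a constant $C_a$, depending only on $a$, such that $\|f^{\le d}\|_a\le C_a^d\|f\|_a$ for every $d$ and every real function $f$ of i.i.d.\ finitely supported variables.} In particular, $C_a$ does not depend on $p$. The same inequality holds for matrix-valued $F$. To see this, apply it to the inner product of $F$ with a standard Gaussian matrix and average the $a$-th powers.

\begin{lemma}\label{lem:cutoff}
For every $a\ge2$ there is a constant $\kappa\ge4$ such that the following holds for $\rho=1/(\ell\kappa^2)$. Let $A$ map $\{0,1\}^M$ to positive semidefinite $r\times r$ matrices of trace at most $1$, and let $K\ge1$ be an integer. Then there is a function $Q$ of degree at most $2K$, positive semidefinite at every point, with
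\[
\bigl\|(\cN_\rho A)^{\le2K}-Q\bigr\|_a\le4r\,2^{-K}.
\]
\end{lemma}

\begin{proof}
Let $C=\max\{1,C_a,C_{2a},C_{4a-2}\}$ and $\kappa=2(2C^4)^{4a}$. By Lemma~\ref{lem:gram}, $\cN_\rho A$ has a representation $\Gamma$ with $\Tr\Gamma^s\le1$. Put $V(g)=\Gamma^{1/2}w(g)$. Then $V^\top V=\cN_\rho A$, and so $|V|\le1$ at every point.

Let $\Pi_j$ be the coordinate projection onto the blocks with $|T|=j$. Its rank is at most $rM^j$. The exponents $s$ and $\ell$ are conjugate and $M^{1/\ell}\le2$. So by H\"older's inequality, the degree-$j$ part of $V$ has squared $L^2$ norm
\[
\kappa^{-j}\Tr(\Pi_j\Gamma)\le\kappa^{-j}(rM^j)^{1/\ell}\le r(2/\kappa)^j .
\]
Let $W=V^{\le K}$, $\Delta=V-W$ and $Q=W^\top W$. Summing over $j>K$ gives $\|\Delta\|_2^2\le r(2/\kappa)^K$.

The projection theorem gives $\|W\|_{2a}\le C^K$ and $\|\Delta\|_{4a-2}\le2C^K$. By Cauchy-Schwarz, $\|\Delta\|_{2a}^{2a}\le\|\Delta\|_2\|\Delta\|_{4a-2}^{2a-1}$, and hence
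\[
\|\Delta\|_{2a}\le2C^K\cdot r\,(2/\kappa)^{K/(4a)}=2r\,C^K(2C^4)^{-K}.
\]
Finally, $\cN_\rho A-Q=\Delta^\top V+W^\top\Delta$ and $Q=Q^{\le2K}$. One more application of the projection theorem gives
\[
\bigl\|(\cN_\rho A)^{\le2K}-Q\bigr\|_a\le C^{2K}\,\|\Delta\|_{2a}\,(1+C^K)\le4r\,2^{-K}.\qedhere
\]
\end{proof}

\subsection{Putting Things Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply the functional~\eqref{eq:sol} to each of the three terms in~\eqref{eq:cert}.

\emph{The objective.} The function $\val_{G,H}(\pi)$ has degree one in $G$, so the cutoff does not affect it. We have $\cN_\rho G_e=p+\rho\sqrt{p(1-p)}\,\chi(G_e)$, and therefore
\[
\tilde\E[\val]=M\bigl(p^2+\rho\theta p(1-p)\bigr).
\]

\emph{The certified bound.} The function $Z$ does not depend on $\pi$. By Lemma~\ref{lem:mass}, and because $\cN_\rho$ contracts $L^q$,
\[
\tilde\E[Z]=\E\bigl[L^{\le2K}\cdot\cN_\rho Z\bigr]\le3\|Z\|_q .
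\]

\emph{The certificate.} For each fixed $H$, apply Lemma~\ref{lem:cutoff} with $a=2q$ to $A(\cdot,H)/(rM)$. After rescaling we get $(\cN_\rho A)^{\le2K}=Q+h$, where $Q(G,H)\succeq0$, the function $h$ has degree at most $2K$, and $\|h\|_{2q}\le4r^2M2^{-K}$. Since $|h|^2$ has degree at most $4K=D$ and does not depend on $\pi$, Lemma~\ref{lem:mass} gives
\[
\Epl|h|^2=\E\bigl[L^{\le D}|h|^2\bigr]\le3\|h\|_{2q}^2 .
\]
Now $\Epl$ is a true expectation, $u^\top Qu\ge0$, and $|u|^2\le r$. So
\[
\tilde\E[u^\top Au]\ge-r\,\Epl|h|\ge-4\sqrt3\,r^3M2^{-K}\ge-1 .
\]

Substituting the three estimates into~\eqref{eq:cert} and using Lemma~\ref{lem:cert}, we obtain
\[
3(\E Z+q^2)\ge3\|Z\|_q\ge M\rho\theta p(1-p)-1 .
\]
Here $Mp=\Theta(n^{3/2})$, $\rho=\Theta(1/\log n)$ and $\theta=\Omega\bigl((\log nR)^{-\frac{t-1}{2t}}\bigr)$. Thus $\E Z$ is at least a constant times the bound in the theorem, and in particular it tends to infinity. By Chebyshev's inequality, $\Pr[Z<\E Z/2]\le8/\E Z=o(1)$. Since $\SDP\ge Z$, the theorem follows.
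\end{proof}

\section{The Integrality Gaps}\label{sec:gaps}

It remains to compare Theorem~\ref{thm:main} with the true optimum. For a fixed $\pi$, the value $\val_{G,H}(\pi)$ is binomial with mean $Mp^2\le n/2$, so $\E\,\mathrm{e}^{\val}\le\mathrm{e}^n$. Markov's inequality and a union bound over the $n!\le n^n$ permutations show that, with high probability,
\begin{equation}\label{eq:opt}
\OPT(G,H)\le2n\ln n .
\end{equation}

\subsection{Relaxations of Polynomial and Subexponential Size}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Take $t=3$ and $\sigma=1/4$. For $R=n^{O(1)}$, Theorem~\ref{thm:main} gives $\SDP=\Omega(n^{3/2}/\log^{4/3}n)$. Dividing by~\eqref{eq:opt} gives the lower bound. The Adams-Johnson relaxation has polynomial size and gap $O(\sqrt n)$~\cite{MMS14}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subexp}]
Let $t_0=\frac{2-\sigma}{1-\sigma}$, so that $\frac{t_0-2}{t_0-1}=\sigma$. Theorem~\ref{thm:main} applies for every $t>t_0$. With~\eqref{eq:opt}, it gives a gap of $\Omega\bigl(n^{\frac12-\sigma\frac{t-1}{2t}}/\log^2n\bigr)$. As $t$ decreases to $t_0$, the exponent tends to
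\[
\frac12-\frac{\sigma}{2(2-\sigma)}=\frac{1-\sigma}{2-\sigma}.
\]
Level $n^\sigma$ of either hierarchy has size at most $2^{n^{\sigma'}}$ for every $\sigma'>\sigma$. The last claim follows because the exponent is continuous in $\sigma$.
\end{proof}

\subsection{A Matching Certification Algorithm}

We use a theorem of Janzer, Methuku and Nagy~\cite{JMN24}: \emph{for every real $a>2$ there is $C$ such that every $n$-vertex graph of average degree at least $d$, where $a\le d\le n^{1-2/a}$, has a nonempty subgraph of average degree at least $a$ on at most $nd^{-a/(a-2)}(\log n)^C$ vertices.}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $t=\frac{2-\sigma}{1-\sigma}>2$. We may assume that $\epsilon<\min\{\sigma,1-2/t\}$. The algorithm checks that $G$ and $H$ have no common subgraph with $k$ vertices and at least $tk$ edges, for any $1\le k\le n^{\sigma-\epsilon}$. Enumerating partial injections does this in time $n^{O(n^{\sigma-\epsilon})}=O(2^{n^\sigma})$.

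Suppose that $\OPT(G,H)>n^{1+1/t+\epsilon}$. Apply the cited theorem to a largest common subgraph, with $a=2t$ and $d=n^{1/t+\epsilon}$. It yields a common subgraph of average degree at least $2t$ on at most $n^{\sigma-\epsilon t/(t-1)}(\log n)^C\le n^{\sigma-\epsilon}$ vertices. So a successful check certifies the claimed bound.

For random graphs, put $j=\lceil tk\rceil$. The probability that a common subgraph with $k$ vertices and $j$ edges exists is at most
\[
\binom nk n^k\binom{\binom k2}{j}p^{2j}\le\Bigl(\frac{3n^2}k\Bigr)^k\Bigl(\frac kn\Bigr)^{tk}=\bigl(3n^{2-t}k^{t-1}\bigr)^k\le\bigl(3n^{-\epsilon(t-1)}\bigr)^k .
\]
The sum over $k\ge1$ is $o(1)$, so the check succeeds with high probability.
\end{proof}

\section{Discussion and Open Questions}\label{sec:open}

Corollary~\ref{cor:poly} determines the best gap of polynomial-size relaxations for MaxQAP up to logarithmic factors. It is a lower bound for relaxations and does not imply NP-hardness. As usual in this model, the feasible region may not depend on the instance. So the result does not cover programs in which a bound on the objective is itself lifted, as it is in~\cite{CM18}. We also leave two questions open.
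\begin{enumerate}
\item Is there a worst-case $n^{(1-\sigma)/(2-\sigma)+o(1)}$-approximation in time $2^{n^\sigma}$? Proposition~\ref{prop:upper} concerns only our random instances, and we have not shown that its algorithm can be written as a relaxation.
\item Does a gap of $n^{1/2-o(1)}$ persist when the relaxation claims that almost all edges can be matched? Our dampening loses a logarithmic factor in the value, so it does not reach this regime.
\end{enumerate}

\end{document}
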